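\documentclass[reqno]{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\Sp}{\mathbb S}
\newcommand{\Hy}{\mathbb H}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Positive mass theorem for GJMS operators]{Positive mass theorem for the Paneitz--Branson and GJMS operators: order six and counterexamples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the positive mass theorem of Humbert and Raulot for conformally flat manifolds holds for the GJMS operator of order $2k$ if and only if $k\le 3$. In orders four and six, no assumption on the Green function is needed, and the mass has a sharp lower bound in terms of the mass of the Yamabe operator. We also show that the positivity of the Yamabe invariant cannot be dropped, even for the Paneitz--Branson operator, and that conformal flatness cannot be dropped in order six.
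\end{abstract}

\maketitle

\section{Introduction}

Let $(M,g)$ be a closed connected Riemannian manifold of dimension $n>2k$. Write $\Delta=-\dv\nabla$, let $A$ be the Schouten tensor and put $J=\tr A$. The GJMS operator $P_{2k}=\Delta^k+\cdots$ of \cite{GJMS} is self-adjoint, equals $\Delta^k$ for a flat metric, and satisfies
$$P_{2k}^{g'}(u^{-1}v)=u^{-\frac{n+2k}{n-2k}}P^g_{2k}v\qquad\text{for } g'=u^{\frac4{n-2k}}g .$$
The curvature $Q_{2k}$ is defined by $P_{2k}1=\frac{n-2k}2Q_{2k}$. The Yamabe operator is a multiple of $P_2$, and $P_4$ is the Paneitz--Branson operator.

When $P_{2k}$ is invertible, we denote by $H_k$ the positive multiple of its Green function which is asymptotic to $d(x,y)^{2k-n}$ near the diagonal. If $g$ is flat around $p$, then
\begin{equation}\label{mass}
H_k(x,p)=d(x,p)^{2k-n}+m_k(p)+o(1).
\end{equation}
The number $m_k(p)$ is the \emph{mass} of $P_{2k}$ at $p$. The change $g'=u^{4/(n-2k)}g$ divides it by $u(p)^2$. If $n=2k+1$, then \eqref{mass} holds for every metric. Indeed, it holds for conformal normal metrics \cite{Mi}, and
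$$d_{e^{2f}g}(x,p)=e^{(f(x)+f(p))/2}\,d_g(x,p)\big(1+O(d_g(x,p)^2)\big).$$

We consider the following assumptions, labelled as in \cite{HR}:
\medskip

\noindent{\bf (a)} $g$ is locally conformally flat;

\noindent{\bf (b)} $n>2k$;

\noindent{\bf (c)} the Yamabe invariant is positive, that is, $P_2>0$;

\noindent{\bf (d)} $P_{2k}>0$;

\noindent{\bf (e)} $H_k>0$.
\medskip

Humbert and Raulot \cite{HR} proved for $k=2$ that {\bf (a)}--{\bf (e)} imply $m_2(p)\ge0$, with equality only for the sphere. Our first result strengthens this theorem and extends it to order six.

\begin{theorem}\label{T1}
Let $k\in\{2,3\}$ and assume {\bf (a)}--{\bf (d)}. Then {\bf (e)} holds, and at every point $p$
\begin{equation}\label{sharp}
m_k(p)\ \ge\ m_1(p)^{\frac{n-2k}{n-2}}\ \ge\ 0 .
\end{equation}
The first inequality is an equality if and only if $(M,g)$ is conformally diffeomorphic to the standard $\Sp^n$ or $\RP^n$. The mass $m_k(p)$ vanishes if and only if $(M,g)$ is conformally diffeomorphic to the standard $\Sp^n$.
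\end{theorem}

One would like to have such a theorem for every $k$, and under {\bf (d)} and {\bf (e)} alone, as is the case for the Yamabe operator. Both statements are false.

\begin{theorem}\label{T2}
For every $k\ge2$ there is a closed manifold of dimension $2k+1$ which satisfies {\bf (a)}, {\bf (d)} and {\bf (e)} and has $m_k(p)<0$ at some point $p$. It also satisfies $P_{2j}>0$ for $1\le j\le k-3$. In particular, it satisfies all of {\bf (a)}--{\bf (e)} when $k\ge4$.
\end{theorem}

Thus {\bf (c)} cannot be removed from Theorem \ref{T1} or from the theorem of \cite{HR}. In order six, {\bf (a)} cannot be removed either, even if the operators of lower order are positive.

\begin{theorem}\label{T3}
For large $L$, the product $\Sp^3\times(\R/L\Z)^4$ has positive operators $P_2,P_4,P_6$, positive curvatures $Q_2,Q_4,Q_6$, and $m_3<0$ everywhere. There is also a closed $7$-manifold, flat around a point $p$, on which $P_2,P_4,P_6$ and $H_3$ are positive and $m_3(p)<0$.
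\end{theorem}

For $k=2$, the theorem of \cite{HR} was extended to non conformally flat metrics in dimensions $5$, $6$ and $7$ by Michel \cite{Mi}, Gursky--Malchiodi \cite{GM} and Hang--Yang \cite{HY}. Theorem \ref{T3} shows that these extensions have no analogue in order six. That {\bf (c)} and {\bf (d)} imply {\bf (e)} for $k=2$ is known: it follows from \cite{GM} together with Gursky--Hang--Lin \cite{GHL} for $n\ge6$ and Li \cite{Li} for $n=5$. All these works assume {\bf (c)}. Without {\bf (c)}, or for $k\ge3$, positivity of the mass appears as a hypothesis in the compactness theorems of \cite{LX,GKW,MP}. Gong, Li and Wei \cite{GLW} recently showed that a positive $P_6$ need not satisfy the maximum principle. In contrast, the examples above have a positive Green function.

Qing and Raske \cite{QR} treated Kleinian manifolds whose Poincar\'e exponent $\delta$ is small. When $\delta<\frac{n-2k}2$, the Green function is a Poincar\'e series, and \eqref{sharp} is an elementary consequence. The substance of Theorem \ref{T1} is that {\bf (c)} and {\bf (d)} force this bound on $\delta$. For $k=2$ this also follows from the results above and Chang--Hang--Yang \cite{CHY}. The case $k=3$ appears to be new. We prove both cases by computing the total $Q$-curvature of Nayatani's metric \cite{Na}. For Theorems \ref{T2} and \ref{T3}, we first find locally homogeneous manifolds with $P_{2k}>0$ and negative mass (Section \ref{S3}). We then make the Green function positive by attaching many thin handles (Section \ref{S4}), in the spirit of homogenization in perforated domains \cite{CiM}.

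\section{Proof of Theorem \ref{T1}}\label{S2}

By Schoen--Yau \cite{SY}, {\bf (a)} and {\bf (c)} imply that $M$ is Kleinian. This means that $M$ is conformal to $\Omega/\Gamma$, where $\Omega\subset\Sp^n$ is a domain and $\Gamma$ is a group of M\"obius transformations acting freely and properly discontinuously on $\Omega$. Let $\delta$ be the Poincar\'e exponent of $\Gamma$. The main step is the following statement, which does not use {\bf (c)}.

\begin{proposition}\label{P1}
Let $k\in\{2,3\}$ and let $M=\Omega/\Gamma$ be a closed Kleinian manifold of dimension $n>2k$. If $\frac{n-2k}2\le\delta\le\frac{n-2k}2+2$, then $M$ has a conformal metric with $\int_MQ_{2k}\le0$. In particular $P_{2k}$ is not positive.
\end{proposition}

\subsection{Nayatani's metric}
Suppose $\delta>0$. There is a Patterson--Sullivan measure, that is, a nonzero finite measure $\mu$ on $\Sp^n\setminus\Omega$ with $\gamma^*\mu=|\gamma'|^\delta\mu$ for all $\gamma\in\Gamma$ \cite{Su}. (For an elementary parabolic group, take the Dirac mass at the fixed point.) With $|x-\xi|$ the chordal distance, set
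$$u(x)=\int|x-\xi|^{-2\delta}d\mu(\xi),\qquad g=u^{2/\delta}g_{\Sp^n},\qquad \rho_\xi(x)=|x-\xi|^2u(x)^{1/\delta}.$$
The metric $g$ is $\Gamma$-invariant, and we use it until the end of the proof of Proposition \ref{P1}. Each metric $\rho_\xi^{-2}g$ is flat, so the $1$-form $Z=d\log\rho_\xi$ satisfies
\begin{equation}\label{dZ}
\nabla Z=-A-Z\otimes Z+\tfrac12|Z|^2g .
\end{equation}
At each point of $\Omega$, $\rho_\xi^{-\delta}d\mu(\xi)$ is a probability measure. Let $\E$ be the corresponding mean. For a tensor $T$ depending on $\xi$,
\begin{equation}\label{dE}
\nabla\E[T]=\E[\nabla T]-\delta\,\E[Z\otimes T].
\end{equation}
Taking $T=1$ gives $\E[Z]=0$. The following tensors descend to $M$:
$$B=\E[Z\otimes Z],\qquad V=\E[|Z|^2Z],\qquad C=\E[|Z|^2Z\otimes Z],$$
$$\tau=\E|Z|^2,\qquad \tau_4=\E|Z|^4,\qquad\tau_6=\E|Z|^6 .$$
Put
$$a=\delta+1,\qquad\kappa=\tfrac n2-a .$$
Taking $T=Z$ in \eqref{dE} gives Nayatani's formula
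\begin{equation}\label{A}
A=\tfrac12\tau g-aB,\qquad J=\kappa\tau,\qquad |A|^2=\tfrac n4\tau^2+a(a|B|^2-\tau^2).
\end{equation}
In the same way, \eqref{dZ} and \eqref{dE} give
\begin{gather*}
\nabla\tau=-aV,\qquad \dv B=(\kappa-\tfrac12)V,\\
\nabla V=-2AB-\tau A-(a+1)C+\tfrac12\tau_4g,
\end{gather*}
and then
\begin{align}
\dv V&=2(a|B|^2-\tau^2)+(\kappa-1)(\tau_4-\tau^2),\label{d1}\\
\dv\E[|Z|^4Z]&=4a\langle B,C\rangle-(\kappa+2)\tau\tau_4+(\kappa-2)\tau_6,\label{d2}\\
\dv(BV)&=(\kappa-\tfrac12)|V|^2+(a-1)\tau|B|^2+2a\tr B^3\label{d3}\\
&\qquad-\tfrac12\tau^3-(a+1)\langle B,C\rangle+\tfrac12\tau\tau_4 .\notag
\end{align}

\subsection{Computation of $\int Q_4$}
For $k=2$, the hypothesis of Proposition \ref{P1} reads $|\kappa|\le1$. Since $Q_4=\Delta J-2|A|^2+\frac n2J^2$, Formulas \eqref{A} and \eqref{d1} yield
$$\int_MQ_4=-(1-\kappa)\int_M\Big(\frac n2(1+\kappa)\tau^2+a(\tau_4-\tau^2)\Big)\le0 .$$

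\subsection{Computation of $\int Q_6$}
For $k=3$, the hypothesis reads $0\le\kappa\le2$. For any metric, with $\mathcal B$ the Bach tensor, one has (see \cite{Ju,CH})
\begin{equation}\label{Q6}
\int Q_6=\int\Big(\frac{n-6}2|\nabla J|^2+\frac{n^2-4}4J^3-4nJ|A|^2+16\tr A^3+\frac{16}{n-4}\langle A,\mathcal B\rangle\Big).
\end{equation}
Here $\mathcal B=0$. Set $S=\int\tau(a|B|^2-\tau^2)$ and
\begin{gather*}
t=\int\tau^3,\qquad v=\int|V|^2,\qquad w=\int\tau(\tau_4-\tau^2),\\
z=\int(\tau_6-\tau\tau_4),\qquad c=\int\tr\big(B(aB-\tau g)^2\big).
\end{gather*}
The numbers $t,v,w,z,c$ are nonnegative, by H\"older's inequality and because $B\ge0$. Note that $a^2\int\tr B^3=c+2S+t$.

Integrating $\dv(\tau V)$, \eqref{d2} and \eqref{d3} gives, respectively,
\begin{gather*}
2S=av+(1-\kappa)w,\qquad a\int\langle B,C\rangle=w+t+\frac{2-\kappa}4z,\\
a(\kappa-\tfrac12)v+(a+3)S+2c=\frac{a+2}2w+\frac{(a+1)(2-\kappa)}4z,
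\end{gather*}
where the second identity was used to write the third. Eliminating $S$ and using $(2-\kappa)z\geq0$, we get
\begin{equation}\label{c}
4c\ge\big((a+3)\kappa-1\big)w-(a+2\kappa+2)\,av .
\end{equation}
By \eqref{A}, we have $|\nabla J|^2=\kappa^2a^2|V|^2$ and
$$\int J|A|^2=\kappa\Big(\frac n4t+aS\Big),\qquad\int\tr A^3=\frac\kappa4t-\frac a2S-ac .$$
Substituting in \eqref{Q6} and eliminating $S$, we find for $I=a^{-1}\int Q_6$
$$I=-\alpha\,av+\beta w-16c-\frac{(n^2-4)\kappa(4-\kappa^2)}{4a}\,t,$$
where
$$\alpha=2n\kappa+4-\frac{n-6}2\kappa^2\ge n\kappa+2,\qquad\beta=(2n\kappa+4)(\kappa-1).$$
In particular,
\begin{equation}\label{I1}
I\le-\alpha\,av+\beta w .
\end{equation}
This shows that $I\le0$ when $0\le\kappa\le1$.

Now let $1<\kappa\le2$. Using \eqref{c} instead of $c\ge0$, together with $a=\frac n2-\kappa$, we obtain
\begin{equation}\label{I2}
I\le\alpha'\,av-\beta'w,
\end{equation}
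where
$$\alpha'=(2-\kappa)\Big(\frac n2(2-\kappa)+3\kappa+2\Big),\qquad\beta'=(2-\kappa)\kappa(2n+4).$$
Since $\beta>0$ and $\beta'\ge0$, Inequalities \eqref{I1} and \eqref{I2} give $(\beta+\beta')I\le(\alpha'\beta-\alpha\beta')av$. Moreover,
$$\alpha'\beta-\alpha\beta'\le(2-\kappa)(2n\kappa+4)\Big[(\kappa-1)\Big(\frac n2(2-\kappa)+3\kappa+2\Big)-\kappa(n+2)\Big].$$
On $[1,2]$ we have $(\kappa-1)(2-\kappa)\le\frac14$ and $(\kappa-1)(3\kappa+2)\le4\kappa$. The bracket is therefore at most $\frac n8-\kappa(n-2)<0$. Hence $I\le0$, and Proposition \ref{P1} is proved.

\subsection{Conclusion}
Assume {\bf (a)}--{\bf (d)}. If $\delta>0$, then $\kappa>0$, because otherwise $J=\kappa\tau\le0$ would contradict {\bf (c)}. Thus in all cases $\delta<\frac{n-2}2\le\frac{n-2k}2+2$. Proposition \ref{P1} and {\bf (d)} now give
$$\delta<\frac{n-2k}2 .$$
It follows that for $1\le j\le k$ the series
$$\sum_{\gamma\in\Gamma}\bigg(\frac{|\gamma'(y)|^{1/2}}{|x-\gamma y|}\bigg)^{n-2j}$$
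converges locally uniformly for $x,y\in\Omega$ with $x\notin\Gamma y$. After multiplication by the conformal factors, it defines a fundamental solution of $P_{2j}$ on $M$ for every pole $y$. So $P_{2j}$ is invertible and the series represents $H_j$. This proves {\bf (e)}.

Choose a conformal metric on $M$ which is given near $p$ by a stereographic projection. The term $\gamma=1$ is then $d(x,p)^{2j-n}$. Hence
$$m_j(p)=\sum_{\gamma\ne1}a_\gamma^{\,n-2j},$$
with numbers $a_\gamma>0$ that do not depend on $j$. Inequality \eqref{sharp} is the inequality $\|(a_\gamma)\|_{\ell^{n-2k}}\ge\|(a_\gamma)\|_{\ell^{n-2}}$. It is an equality exactly when $|\Gamma|\le2$, and $m_k(p)=0$ exactly when $\Gamma$ is trivial. If $\Gamma$ is finite, then $\Omega$ is compact, so $\Omega=\Sp^n$, and $\Gamma$ is conjugate to a subgroup of $O(n+1)$ acting freely. Thus $|\Gamma|=1$ and $|\Gamma|=2$ correspond to $\Sp^n$ and $\RP^n$. This proves Theorem \ref{T1}.

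\section{Locally homogeneous manifolds with negative mass}\label{S3}

\subsection{Conformally flat examples}

\begin{proposition}\label{P2}
For every $k\ge2$ there is a closed manifold, locally isometric to $\Sp^{2k-3}\times\Hy^4$, on which $P_{2k}>0$, $m_k<0$ everywhere, and $P_{2j}>0$ for $1\le j\le k-3$.
\end{proposition}

\begin{proof}
\emph{The operators.} The product $\Sp^{2k-3}\times\Hy^4$ is $\R^{2k+1}\setminus\R^3$ with the metric $r^{-2}|dx|^2$, where $r$ is the distance to $\R^3$. Consider the product of a spherical harmonic of degree $\ell$ and an eigenfunction of $\Hy^4$ with eigenvalue $\lambda$. The operator $P_{2j}$ multiplies it by
\begin{equation}\label{fact}
\prod_{i=0}^{j-1}\Big((\ell+k-1-j+2i)^2-\frac94+\lambda\Big).
\end{equation}
This is a case of the factorization in \cite{CM}. It can be checked by applying the Euclidean $\Delta^j$ to powers of $r$ times spherical harmonics.

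For $j\le k-3$ and $\lambda\ge0$, all factors are positive. For $j=k$, the product \eqref{fact} is
\begin{itemize}
\item $(\lambda-\frac54)^2$ times factors $\ge\frac{27}4$, if $\ell=0$;
\item $\lambda-\frac54$ times factors $\ge\frac{27}4$, if $\ell=2$;
\item a product of factors $\ge\frac{27}4$, if $\ell\ge4$.
\end{itemize}
We remove the odd $\ell$ by passing to $\RP^{2k-3}$. It remains to keep $\lambda$ away from $(0,\frac54]$ and to remove the mode $(\ell,\lambda)=(2,0)$.

\emph{The manifolds.} Let $\mathbf G$ be the spin group of $x_1^2+\dots+x_4^2-\sqrt2x_5^2$ over $\mathbb Q(\sqrt2)$. Its congruence subgroups act cocompactly on $\Hy^4$. By Bergeron--Clozel \cite{BC}, the first nonzero eigenvalue of every congruence quotient is at least $2$. (Any uniform bound larger than $\frac54$ would do, and one already follows from \cite{BS} combined with \cite{BB}.) For large $l$, the principal congruence subgroup $\Gamma(3^l)$ acts freely, and the injectivity radius of $\Hy^4/\Gamma(3^l)$ tends to infinity with $l$.

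Fix a prime $q\equiv1\pmod{8(k-1)}$. It splits in $\mathbb Q(\sqrt2)$. By strong approximation, reduction modulo a prime above $q$ maps $\Gamma(3^l)$ onto $\mathrm{Spin}_5(\mathbb F_q)\cong\mathrm{Sp}_4(\mathbb F_q)$, which contains $\mathrm{SL}_2(\mathbb F_q)$. Let $\Gamma_l\subset\Gamma(3^l)$ be the preimage of the group of upper triangular matrices in $\mathrm{SL}_2(\mathbb F_q)$ whose diagonal entries have order dividing $4k-4$. The action of these matrices on the affine line gives a surjection
$$\Gamma_l\longrightarrow\mathsf F=\mathbb F_q\rtimes\mathsf C,$$
where $\mathsf C\subset\mathbb F_q^*$ has order $2k-2$. Its kernel $\Gamma_l'$ is a congruence subgroup.

The characters $x\mapsto e^{2\pi icx/q}$ of $\mathbb F_q$, with $c\in\mathsf C$, span an irreducible representation of $\mathsf F$. It is stable under complex conjugation because $-1\in\mathsf C$. So $\mathsf F$ acts orthogonally and irreducibly on $\R^{2k-2}$, and it fixes no nonzero spherical harmonic of degree $2$. Using this action, set
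$$X_l=(\RP^{2k-3}\times\Hy^4)/\Gamma_l .$$
Functions on $X_l$ are $\mathsf F$-invariant functions on $\RP^{2k-3}\times(\Hy^4/\Gamma_l')$. Hence $\ell$ is even, $\lambda\in\{0\}\cup[2,\infty)$ and $(\ell,\lambda)\ne(2,0)$. Therefore $P_{2k}\ge\frac9{16}$ on every $X_l$.

\emph{The mass.} Fix a pole in $\RP^{2k-3}\times\Hy^4$, and let $\theta$ and $d$ be the distances to it in the two factors. The Euclidean kernel $|x-y|^{-1}$ corresponds to $(2\cosh d-2\cos\theta)^{-1/2}$ on $\Sp^{2k-3}\times\Hy^4$. Let $f(s)$ be the mean of $(1-s\omega_1)^{-1/2}$ over $\omega\in\Sp^3$. The function $\Phi=(\cosh d)^{-1/2}f(\tanh d)$ is the radial eigenfunction of $\Hy^4$ with $\lambda=\frac54$ and $\Phi(0)=1$. By \eqref{fact}, $P_{2k}\Phi=0$. So
$$\mathcal H=(2\cosh d-2\cos\theta)^{-1/2}+(2\cosh d+2\cos\theta)^{-1/2}-\frac{3\pi}8\Phi$$
is a normalized fundamental solution on $\RP^{2k-3}\times\Hy^4$. Its constant term at the pole is $\frac12-\frac{3\pi}8<0$.

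Direct integration gives $f(1)=\frac{16}{3\pi\sqrt2}$ and $f'(s)=O(1+|\log(1-s)|)$. The terms of order $e^{-d/2}$ in $\mathcal H$ therefore cancel, and $\mathcal H=O(d\,e^{-5d/2})$ as $d\to\infty$. The same holds for its derivatives, by interior elliptic estimates.

Cut $\mathcal H$ off between $d=R$ and $d=R+1$. For large $l$, we can transplant the result to $X_l$, with any prescribed pole. Since the volume grows like $e^{3d}$, this gives a fundamental solution up to an error of $L^2$ norm $O(Re^{-R})$. As $P_{2k}\ge\frac9{16}$, the correction needed to obtain $H_k$ also has $L^2$ norm $O(Re^{-R})$. It is annihilated by $P_{2k}$ near the pole, so its value at the pole is $O(Re^{-R})$. Thus $m_k\to\frac12-\frac{3\pi}8$ uniformly on $X_l$ as $l\to\infty$.
\end{proof}

\subsection{Computation of the mass of $\Sp^3\times(\R/L\Z)^4$}\label{torus}
Write $\Delta_T=-\dv(T\,d\,\cdot\,)$ for a symmetric $2$-tensor $T$. On a product of space forms, $\mathcal B=nA^2-|A|^2g$, and Juhl's formulas \cite{Ju,FG} read
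$$P_2=\Delta+\frac{n-2}2J,\qquad P_4=P_2^2+\mathcal M_4,\qquad P_6=P_2^3+4P_2\mathcal M_4+\mathcal M_6,$$
with
$$\mathcal M_4=-4\Delta_A-J^2-(n-4)|A|^2,\qquad\mathcal M_6=48\Delta_{A^2}+\frac{16}{n-4}\Delta_{\mathcal B}+\mathrm{const}.$$
The constant is determined by $P_61=\frac{n-6}2Q_6$ and \eqref{Q6}.

In our case $n=7$ and $J=\frac12$. On the sphere and on the torus, $A$ has eigenvalues $\frac3{10}$ and $-\frac1{10}$, and $\mathcal B$ has eigenvalues $\frac8{25}$ and $-\frac6{25}$. Hence $Q_6=\frac{277}{800}$.

The eigenvalues of $\Delta_{\Sp^3}+1$ are $s=j^2$, $j\ge1$, with multiplicity $j^2$. Let $\lambda\geq 0$ be an eigenvalue of the torus and put $D=\lambda+s$. On the corresponding eigenspace,
$$P_2=D+\tfrac14,\qquad\mathcal M_4=\tfrac25\lambda-\tfrac65s+\tfrac1{50},\qquad\mathcal M_6=-\tfrac45\lambda+\tfrac{452}{75}s-\tfrac{143}{75}.$$
Thus $P_2>0$ and $P_4\ge(s+\frac14)^2-\frac65s>0$, while $P_6$ acts by
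$$\Pi_j(\lambda)=D^3+D\Big(\frac{47}{20}\lambda-\frac{81}{20}s\Big)-\frac{53}{400}\lambda+\frac{6113}{1200}s-\frac{8981}{4800}.$$
Comparing coefficients, we find for $\lambda\ge0$
\begin{equation}\label{low}
\begin{aligned}
\Pi_1&=\lambda^3+5.35\lambda^2+1.1675\lambda+0.173125\ \ge\ (\lambda+5)(\lambda+\tfrac19)^2,\\
\Pi_2&=\lambda^3+14.35\lambda^2+41.0675\lambda+17.705625\ \ge\ (\lambda+\tfrac12)(\lambda+3)(\lambda+\tfrac{21}2),\\
\Pi_j&\ge D^3+D(2.3\lambda-4.1s)\ \ge\ \tfrac{49}{90}D^3\qquad(j\ge3).
\end{aligned}
\end{equation}
So $P_6>0$. Applying the three operators to the constant function shows that $Q_2,Q_4,Q_6>0$.

We compare $P_6$ with $(\Delta+1)^3$. On $\Sp^3\times\R^4$, take two points with the same $\Sp^3$ component, at distance $r$. The Green function of $(\Delta+1)^3$ at these points is
$$\sum_{j\ge1}\frac{j^2}{2\pi^2}\int_0^\infty\frac{t^2}2\,\frac{e^{-r^2/4t-j^2t}}{(4\pi t)^2}\,dt=\frac1{64\pi^4}\sum_{j\ge1}jrK_1(jr),$$
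where $K_1$ is the modified Bessel function. The function $tK_1(t)$ decreases from $1$ to $0$ and has integral $\frac\pi2$. By the trapezoidal rule, the last sum is $\frac\pi{2r}-\frac12+o(1)$ as $r\to0$. On the quotient, the contribution of the nonzero lattice vectors tends to $0$ as $L\to\infty$.

Next, $|\Pi_j^{-1}-D^{-3}|\le CD^{-4}$. So the difference of the Green functions of $P_6$ and $(\Delta+1)^3$ has an absolutely convergent eigenfunction expansion. Its value on the diagonal is a Riemann sum. By dominated convergence, it tends as $L\to\infty$ to
$$\frac1{32\pi^4}\sum_{j\ge1}\Big(F_j-\frac12\Big),\qquad\text{where } F_j=j^2\int_0^\infty\frac{\lambda\,d\lambda}{\Pi_j(\lambda)} .$$
Multiplying by $128\pi^3$ to normalize the singularity, we obtain
\begin{equation}\label{limit}
\lim_{L\to\infty}m_3=\frac4\pi\bigg(\sum_{j\ge1}\Big(F_j-\frac12\Big)-\frac14\bigg).
\end{equation}

By \eqref{low} and partial fractions,
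\begin{align*}
F_1&\le\tfrac{405}{1936}\log45-\tfrac9{44}<0.592,\\
F_2&\le\tfrac2{25}\big(7\log\tfrac{21}2-8\log3-\log2\big)<0.559 .
\end{align*}
For $j\ge3$, put $x=s/D$ and $\zeta=s^{-1}x(2.3-6.4x)$. Then $\Pi_j\ge D^3(1+\zeta)$ and $1+\zeta\ge\frac{49}{90}$, so
\begin{align*}
F_j\le\int_0^1\frac{1-x}{1+\zeta}\,dx&\le\int_0^1(1-x)\Big(1-\zeta+\frac{90}{49}\zeta^2\Big)dx\\
&\le\frac12+\frac{0.15}s+\frac{0.614}{s^2}\le\frac12+\frac{0.22}{j^2}.
\end{align*}
Since $\sum_{j\ge3}j^{-2}<0.395$, the sum in \eqref{limit} is less than $0.092+0.059+0.087<\frac14$. The limit is therefore negative. This proves the first part of Theorem \ref{T3}.

\section{Proof of Theorems \ref{T2} and \ref{T3}}\label{S4}

On a locally homogeneous manifold with $P_{2k}>0$, the function $P_{2k}1$ is a positive constant. Theorem \ref{T2} and the second part of Theorem \ref{T3} therefore follow from Section \ref{S3} and the next proposition.

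\begin{proposition}\label{P3}
Let $(X,g)$ be closed and connected, of dimension $n=2k+1\ge5$. Suppose that $P_{2k}>0$, $P_{2k}1>0$ and $m_k<0$ everywhere. Then there is a closed Riemannian manifold $M$, flat around a point $p$, on which
$$P_{2k}>0,\qquad H_k>0,\qquad m_k(p)<0 .$$
If $X$ is locally conformally flat, so is $M$. If $j<k$ and $P_{2j}>0$ on $X$, then $P_{2j}>0$ on $M$.
\end{proposition}

We write $P,H,m$ for $P_{2k},H_k,m_k$ on $X$. We have $H=d^{-1}+O(1)$, and we set $H=+\infty$ on the diagonal. A function is called \emph{$P$-harmonic} if $P$ annihilates it. The handles will have the effect of adding a kernel of rank one to $H$, and we begin by choosing this kernel.

\subsection{Choice of the kernel}
We claim that there are a point $p$ and a smooth function $\varphi>0$ with $P\varphi>0$ such that
\begin{equation}\label{phi}
H(x,y)+\varphi(x)\varphi(y)>0\ \text{ on }X\times X,\qquad m(p)+\varphi(p)^2<0 .
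\end{equation}
If $H\ge0$, a small constant works. Otherwise there is a smooth $\varphi_1$ with $P\varphi_1>0$ which has a negative minimum, at a point $p$ say. Since $P1>0$, we also have $P(\varphi_1-\varphi_1(p))>0$. A small perturbation gives $\varphi_2\ge0$, vanishing only at $p$, with $P\varphi_2>0$.

Take $\varphi=\Lambda\varphi_2+\eta$ with $0<\eta<\sqrt{-m(p)}$. Let $U$ be a neighborhood of $p$ such that $H>0$ on $U\times U$. Outside $U\times U$ we have $\varphi(x)\varphi(y)\ge\eta\Lambda\min_{X\setminus U}\varphi_2$. As $H$ is bounded below, \eqref{phi} holds for large $\Lambda$.

\subsection{Flattening the metric}
We now reduce to the following situation:
\medskip

\noindent$(*)$ {\it There are a number $s>0$ and a probability measure $\nu$, with bounded density and with support in a finite union of balls not containing $p$, such that $g$ is flat near $\{p\}\cup\operatorname{supp}\nu$ and \eqref{phi} holds with $\varphi=\sqrt s\,\psi$, where $\psi=\int H(\cdot,y)\,d\nu(y)$.}
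\medskip

The function $\varphi$ found above is the integral of $H$ against a positive multiple of $P\varphi$. Let $\eta>0$ be small. Discard a small ball around $p$ from this integral and use Riemann sums. This gives a number $\Lambda$ and finitely many points $z_\alpha\ne p$ with weights $c_\alpha>0$ such that
\begin{equation}\label{atoms}
\sum c_\alpha\min(H(\cdot,z_\alpha),\Lambda)>\varphi-\eta\ \text{ on }X,\qquad\sum c_\alpha H(p,z_\alpha)<\varphi(p)+\eta .
\end{equation}

Near each $z\in\{p\}\cup\{z_\alpha\}$, choose a flat metric agreeing with $g$ to first order at $z$. If $g$ is locally conformally flat, choose it conformal to $g$. Interpolating with a cutoff function, we get a metric $g_r$ which is flat on the balls $B(z,r)$ and equal to $g$ outside the balls $B(z,2r)$. After dilating $B(z,6r)$ by $1/r$, both $g$ and $g_r$ are within $O(r^2)$ of the Euclidean metric in every $C^l$ norm.

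By Hardy's inequalities, the quadratic forms of $P_{2j}$ for $g$ and $g_r$ differ by $O(r^2)\|u\|^2_{W^{j,2}}$. So positivity of $P_{2j}$ persists for small $r$. Marking the objects of $g_r$ with an index $r$, we claim that
\begin{equation}\label{flat}
H_r=H+O(r+r^2d^{-1}),\qquad m_r(p)=m(p)+O(r).
\end{equation}

Consider H\"older functions $f$ supported in the closed balls $B(z,5r)$. Let $\|f\|$ be $r^{2k}$ times their $C^{0,1/2}$ norm after dilation. Since $|H|\le C/d$ and $n=2k+1$, we have $\sup|P^{-1}f|\le C\|f\|$. By Schauder estimates, $(P_r-P)P^{-1}$ has norm $O(r^2)$ on this space. Hence $\sup|P_r^{-1}f|\le C\|f\|$ as well.

If $y$ lies outside the balls $B(z,3r)$, then $\|(P_r-P)H(\cdot,y)\|=O(r)$, and so $H_r(\cdot,y)=H(\cdot,y)+O(r)$. If $y\in B(z,3r)$, let $G_r$ and $G$ be the normalized Dirichlet Green functions of $P_r$ and $P$ in $B(z,6r)$, with pole $y$. They depend smoothly on the dilated metric. Thus $G_r-G=O(r^2d^{-1})$ on $B(z,5r)$, and their constant terms at $y$ differ by $O(r)$. Let $\chi$ be a cutoff function equal to $1$ on $B(z,4r)$ and supported in $B(z,5r)$. The function $H(\cdot,y)-G$ is $P$-harmonic and $O(1/r)$ on $B(z,5r)$. It follows that $H(\cdot,y)+\chi(G_r-G)$ is a fundamental solution of $P_r$ up to an error of norm $O(r)$. This proves \eqref{flat}.

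Now spread each weight $c_\alpha$ uniformly over $B(z_\alpha,r/2)$, and call the resulting measure $\sqrt s\,\nu$, with $\nu$ of mass one. By \eqref{atoms} and \eqref{flat}, for small $r$ the function $\sqrt s\int H_r(\cdot,y)\,d\nu(y)$ exceeds $\varphi-\eta$ on $X$ and is less than $\varphi(p)+\eta$ at $p$. Also $H_r\ge\min(H,1)-\eta$. The strict inequalities \eqref{phi} remain true with the continuous function $\min(H,1)$ in place of $H$. So if $\eta$ was chosen small enough, $g_r$ satisfies $(*)$. From now on we assume $(*)$.

\subsection{Attaching the handles}
Let $E=\int\psi\,d\nu$, which is positive since $P>0$. Put $t_0=s/(1+sE)$, so that $t_0E<1$ and $s=t_0/(1-t_0E)$.

For large even $N$, choose points $q_1,\dots,q_N\in\operatorname{supp}\nu$ and an involution $i\mapsto i'$ without fixed points such that the mutual distances of the $q_i$ are at least $4\sigma$, where $\sigma=cN^{-1/n}$, and
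\begin{equation}\label{equi}
\frac1N\sum_i\delta_{(q_i,q_{i'})}\rightharpoonup\nu\otimes\nu .
\end{equation}
To do so, cut the support into small pieces. Put in each piece a number of grid points proportional to its measure, and pair the points of any two pieces in proportion to the product of their measures. Then let the pieces shrink slowly as $N\to\infty$. The separation of the points implies, for all $x\in X$ and $\vartheta>0$,
\begin{equation}\label{pack}
\frac1N\sum_{\sigma\le d(x,q_j)<\vartheta}d(x,q_j)^{-2}\le C\vartheta^{n-2}.
\end{equation}

Let $0<t\le t_0$ and $\ep=t/N$. Note that $\ep/\sigma\to0$. We use Euclidean coordinates centered at each $q_i$. Remove the balls $\overline B(q_i,\ep/2)$, and identify the annuli $\{\ep/2<|x|<2\ep\}$ around $q_i$ and $q_{i'}$ by the inversion $x\mapsto x^*=\ep^2x/|x|^2$. We obtain a closed conformal manifold $M_{N,t}$, which is locally conformally flat if $X$ is. We give it a metric equal to $g$ away from the handles.

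Define the Kelvin transform by
$$Kh(x)=\frac\ep{|x|}h(x^*).$$
By conformal covariance, solving an equation for $P_{2k}$ on $M_{N,t}$ amounts to solving it on $X\setminus\bigcup\overline B(q_i,\ep/2)$ with the matching condition $u_i=Ku_{i'}$. Here $u_i$ is the restriction of $u$ to the $i$-th annulus.

\subsection{Computation of the Green function}
Let $h$ be continuous on $\overline B(0,2\ep)$ and $P$-harmonic inside. There is a unique $P$-harmonic function $S_jh$ on $X\setminus\overline B(q_j,\ep/2)$ such that $R_jh=S_jh-Kh$ extends $P$-harmonically across that ball. It is obtained by cutting off $Kh$ at a fixed distance from $q_j$ and correcting with $P^{-1}$. We have $S_j1=\ep H(\cdot,q_j)$, and $|h(x^*)-h(0)|\le C\ep|x|^{-1}\sup|h|$ for $|x|\ge\ep$. Hence
\begin{equation}\label{S}
\begin{aligned}
S_jh&=\ep h(0)H(\cdot,q_j)+O\big(\ep^2d(\cdot,q_j)^{-2}\sup|h|\big)&&\text{outside }B(q_j,\ep),\\
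R_jh&=O(\ep\sup|h|)&&\text{on }B(q_j,\sigma).
\end{aligned}
\end{equation}

For a family $h=(h_1,\dots,h_N)$ of such functions, put $\|h\|^2=\frac1N\sum\sup|h_i|^2$. Define $W_h=\sum_jS_jh_{j'}$ on $X$, with the convention that $S_j$ is replaced by $R_j$ on $B(q_j,\sigma)$. Let $Th$ be the family of the restrictions of $W_h$ to the balls $\overline B(q_i,2\ep)$. The operator $T$ is compact, since $W_h$ is $P$-harmonic on the larger balls $B(q_i,\sigma)$. By \eqref{pack} and \eqref{S},
\begin{equation}\label{W}
W_h(x)=\ep\sum_{d(x,q_j)\ge\sigma}h_{j'}(0)H(x,q_j)+o(1)\|h\|,
\end{equation}
uniformly in $x$ and $t$ as $N\to\infty$.

\medskip
\noindent{\bf Claim.} {\it Consider a sequence with $N\to\infty$, $t\to t_\infty\in[0,t_0]$, $\|h\|$ bounded and $h=b+Th$. Suppose that $\ep\sum b_{j'}(0)\delta_{q_j}\rightharpoonup t_\infty\beta\nu$ for some $\beta\in\R$. Then
$$W_h\to\frac{t_\infty\beta}{1-t_\infty E}\,\psi\quad\text{uniformly on }X.$$}

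Indeed, along a subsequence, $\ep\sum h_{j'}(0)\delta_{q_j}$ converges weakly to a measure $\mu$. By \eqref{pack} and the Cauchy--Schwarz inequality, the points with $d(x,q_j)<\vartheta$ contribute $O(\vartheta^{(n-2)/2})$ to \eqref{W}. So $W_h$ converges uniformly to a continuous function $W$, which is the limit of $\int\min(H(\cdot,y),\Lambda)\,d\mu(y)$ as $\Lambda\to\infty$. Now $h_j(0)=b_j(0)+W(q_j)+o(1)$, and \eqref{equi} gives $\mu=t_\infty(\beta+\int W\,d\nu)\,\nu$. Thus $W=t_\infty(\beta+\int W\,d\nu)\,\psi$. Integrating against $\nu$ proves the claim.
\medskip

By the case $\beta=0$ of the Claim, there is no sequence with $N\to\infty$, $\|h\|=1$ and $\|h-Th\|\to0$. Hence $1-T$ is invertible for large $N$, with inverse bounded independently of $N$ and $t$.

Let $y\in X\setminus\bigcup B(q_j,\ep)$. If $y\in B(q_i,\sigma)$ for some $i$, regard $y^*$ as a point of the chart around $q_{i'}$ and put $\lambda=\ep/|y|\le1$. Otherwise put $\lambda=0$ and omit all terms involving $y^*$, $i$ or $i'$ below. Set
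$$F=H(\cdot,y)+\lambda H(\cdot,y^*).$$
Let $b_j$ be the restriction of $F$ to $\overline B(q_j,2\ep)$, from which we subtract $|x-y|^{-1}$ if $j=i$, and $\lambda|x-y^*|^{-1}$ if $j=i'$. These two singular terms are Kelvin transforms of each other. The $b_j$ are $P$-harmonic, and $-C\le b_i,b_{i'}\le C/\sigma$. By \eqref{pack}, $\|b\|\le C$. Define
$$h=(1-T)^{-1}b,\qquad u=F+\sum_jS_jh_{j'} .$$
On the $j$-th annulus, $u$ equals $h_j+Kh_{j'}$, plus the singular term when $j\in\{i,i'\}$. The matching condition is therefore satisfied, and $u$ is a fundamental solution on $M_{N,t}$ with pole $y$. Since $y$ is arbitrary, $P_{2k}$ is invertible on $M_{N,t}$. Up to positive conformal factors, $u$ is its Green function.

Now take $t=t_0$. Along sequences for which $y$, $y^*$ and $\lambda$ converge, \eqref{equi} and \eqref{pack} show that the Claim applies with $\beta=\lim(\psi(y)+\lambda\psi(y^*))$. Hence, uniformly in $y$,
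\begin{equation}\label{Wlim}
W_h=s\big(\psi(y)+\lambda\psi(y^*)\big)\psi+o(1).
\end{equation}

\subsection{Conclusion}
We show that $M=M_{N,t_0}$ has the required properties for large $N$.

\emph{The mass.} For $y=p$ we have $u=H(\cdot,p)+W_h$ near $p$. By \eqref{Wlim} and $(*)$, the mass of $M$ at $p$ tends to $m(p)+s\psi(p)^2<0$.

\emph{The Green function.} By $(*)$ and compactness, $H(x,y)+s\psi(x)\psi(y)\ge2c_0/d(x,y)$ for some $c_0>0$. Then \eqref{Wlim} gives, for large $N$ and all $x\in X$,
\begin{equation}\label{pos}
(F+W_h)(x)\ge c_0\Big(\frac1{d(x,y)}+\frac\lambda{d(x,y^*)}\Big)>0 .
\end{equation}
Outside the balls $B(q_j,\sigma)$ we have $u=F+W_h>0$. In the region $\ep\le|x|<\sigma$ around $q_j$ we have $u=F+W_h+Kh_{j'}$. If $j\notin\{i,i'\}$, then $h_{j'}$ is a restriction of $F+W_h$, so $Kh_{j'}>0$. If $j\in\{i,i'\}$, then $h_{j'}\ge-C$, so $Kh_{j'}\ge-C\ep/|x|$. In that case the bracket in \eqref{pos} is at least $\ep/(2\sigma|x|)$, which dominates because $\sigma\to0$. Thus $u>0$ on $X\setminus\bigcup B(q_j,\ep)$ for every $y$, and $H_k>0$ on $M$.

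\emph{The operators.} Let $j\le k$ be such that $P_{2j}>0$ on $X$. We first note that, for large $N$, $P_{2j}$ is invertible on $M_{N,t}$ for all $t\in(0,t_0]$. For $j=k$ this was shown above. For $j<k$, repeat the construction with the factor $(\ep/|x|)^{n-2j}$ in the Kelvin transform and $\lambda^{n-2j}$ in place of $\lambda$. Then $|S_ih|\le C(\ep/d(\cdot,q_i))^{n-2j}\sup|h|$ and $|R_ih|\le C\ep^{n-2j}\sup|h|$. By \eqref{pack}, $T$ has norm $O((\ep/\sigma)^{n-2j-1})=o(1)$ for the supremum norm. So a fundamental solution again exists for every pole.

Fix such an $N$. By continuity of the lowest eigenvalue, it suffices to prove that $P_{2j}>0$ on $M_{N,t}$ for small $t$. Give $X\setminus\{q_1,\dots,q_N\}$ a conformal metric equal to $|x|^{-2}|dx|^2$ near each $q_i$. By Hardy's inequalities, $\int vP_{2j}v\ge c\|v\|^2_{W^{j,2}}$ for compactly supported $v$ on this manifold with cylindrical ends. The same holds on $\R\times\Sp^{n-1}$. This metric descends to $M_{N,t}$, where the handles become cylinders of length $\ell\to\infty$ as $t\to0$.

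Choose $\chi_1^2+\chi_2^2=1$, with derivatives $O(1/\ell)$, such that $\chi_2$ is supported in the cylinders and $\chi_1$ vanishes near their middles. Then
$$\int vP_{2j}v=\sum_{i=1}^2\int\chi_iv\,P_{2j}(\chi_iv)+O(1/\ell)\|v\|_{W^{j,2}}^2\ge\frac c2\|v\|^2_{W^{j,2}}$$
for small $t$. This proves Proposition \ref{P3}, and with it Theorems \ref{T2} and \ref{T3}.

\begin{remark}
Two questions are left open. First, our counterexamples all have dimension $2k+1$, and we do not treat higher dimensions. Second, we do not know whether Theorem \ref{T1} holds for $k\ge4$ if one assumes {\bf (a)} and the positivity of all of $P_2,P_4,\dots,P_{2k}$. Theorem \ref{T2} shows that the positivity of $P_2,\dots,P_{2k-6}$ and $P_{2k}$ is not enough.
\end{remark}

\end{document}
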